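\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bU}{{\mathbf U}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fE}{{\mathfrak E}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\SA}{{\mathcal{SA}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Test functions and Pick matrices]{Test functions, Pick matrices
and transfer-function realizations: a short proof for the
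operator-valued setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ball and Guerra Huam\'an characterizes the Schur-Agler
class of a collection of operator-valued test functions, and solves its
interpolation problem, by means of Agler decompositions and unitary
realizations. We give a short, self-contained proof. The usual
separation from a closed cone, and the subsequent patching of finite
sets of points, are replaced by a single extension of an explicit
positive linear functional. No compactness argument and no
decomposition of representations is needed. As a result, the
finite-dimensionality hypothesis in the original theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

The model for the results discussed here is the \emph{Schur class}, the
closed unit ball of the algebra of bounded holomorphic functions on the
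unit disk ${\mathbb D}$. It has the following classical descriptions
(see e.g.\ \cite{AM}).

\begin{theorem} \label{T:classical}
Each of the following properties of a function
$s \colon {\mathbb D} \to {\mathbb C}$ implies the other two.
\begin{enumerate}
\item $s$ belongs to the Schur class.
\item $1 - s(z)\overline{s(w)} = (1 - z\overline{w})K(z,w)$ for some
positive kernel $K$.
\item $s(z) = D + zC(I - zA)^{-1}B$ for some unitary operator
$\left[\begin{smallmatrix} A & B \\ C & D \end{smallmatrix}\right]$.
\end{enumerate}
\end{theorem}

Agler \cite{Agler} found the version of this result for the polydisk,
where the Schur class gives way to what is now called the Schur-Agler
class (see also \cite{BT}). In the test-function form of the theory
\cite{AM, Ambrozie, DMM, DM}, the coordinate functions are replaced by a
collection $\Psi$ of functions on an arbitrary set $\Omega$. The class
$\SA_\Psi$ then consists of the functions which are contractive
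multipliers for every kernel for which the members of $\Psi$ are
contractive multipliers.

Ball and Guerra Huam\'an \cite[Theorem 3.1]{BGH} allowed the test
functions to take values in the space $\cL(\cU_T, \cY_T)$ of bounded
operators between two Hilbert spaces. For an operator-valued function
$S_0$ on a subset of $\Omega$, they compared the analogues of the three
conditions above: (1) $S_0$ extends to a member of $\SA_\Psi$, (2) $S_0$
has an Agler decomposition, and (3) $S_0$ has a unitary realization. They
proved (1) $\Rightarrow$ (2) $\Leftrightarrow$ (3), and also
(2) $\Rightarrow$ (1) when $\dim \cY_T < \infty$.

Their proof of (1) $\Rightarrow$ (2), like those in \cite{DMM, DM, Jury},
is modeled on Agler's cone separation argument. One restricts to a finite
set of points, proves that the kernels with an Agler decomposition form a
closed cone, and turns a separating functional into an admissible
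reproducing kernel. The decompositions obtained on finite sets are then
joined by Kurosh's theorem on inverse limits. Their proof of
(2) $\Rightarrow$ (1) writes a representation as a direct integral of
irreducible ones, and this is where $\dim \cY_T < \infty$ is used. For
the polydisk there is also a short proof based on the
Blecher-Ruan-Sinclair characterization of operator algebras \cite{LMP},
and a recent proof by cone separation and normal families \cite{HW}.

Our purpose is to give a simpler proof of the theorem of \cite{BGH}, valid
with no restriction on dimensions. The idea is easiest to see when $S_0$
is scalar-valued. Let $k = [k_{zw}]$ range over the finitely supported
scalar matrices, and consider the linear functional
\begin{equation} \label{idea}
\bigl[\, k_{zw} \bigl( I - \psi(z)\psi(w)^* \bigr) \bigr]_{z,w}
\ \longmapsto \
\sum_{z,w} k_{zw} \bigl( 1 - S_0(z)\overline{S_0(w)} \bigr),
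\end{equation}
where the argument is viewed as a matrix of functions of $\psi \in \Psi$.
Condition (1) amounts to the positivity of this functional. Since the test
functions are strictly contractive, every finitely supported selfadjoint
matrix of bounded functions lies below a matrix of the special form in
\eqref{idea}. Hence the functional has a positive extension, and the
Gelfand-Naimark-Segal (GNS) space of the extension serves as the state
space of a realization. All the interpolation points are treated at once.
Apart from elementary facts on Hilbert spaces and $C^*$-algebras, the only
result we quote is the Hahn-Banach extension theorem. Related uses of
extension theorems are discussed in Remark \ref{R:history}.

Section \ref{S:prelim} contains the definitions and two elementary lemmas
on Pick matrices. The theorem is stated and proved in Section
\ref{S:main}, which ends with remarks on the hypotheses and on the
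sources of the argument.

\section{Preliminaries} \label{S:prelim}

\subsection{Test functions} \label{S:test}

Let $\Omega$ be a set and let $\cU_T$, $\cY_T$ be nonzero Hilbert spaces.
A \emph{collection of test functions} is a nonempty set $\Psi$ of
functions $\psi \colon \Omega \to \cL(\cU_T, \cY_T)$ such that
\begin{equation} \label{test}
\sup_{\psi \in \Psi} \| \psi(z) \| < 1 \quad \text{for each } z \in \Omega.
\end{equation}
Write $\bbE(z)$ for the function $\psi \mapsto \psi(z)$ on $\Psi$. We give
$\Psi$ any topology for which every $\bbE(z)$ is norm continuous (see
Remark \ref{R:topology}), and form the spaces of bounded continuous
functions
\[
\fA = C_b(\Psi, \cL(\cY_T)), \qquad \fE = C_b(\Psi, \cL(\cY_T, \cU_T)).
\]
Thus $\fA$ is a unital $C^*$-algebra and $\bbE(z)^* \in \fE$. A finite
matrix over $\fA$ is positive exactly when its value at each $\psi$ is
positive. We put
\[
\Delta(z,w) = I - \bbE(z)\bbE(w)^* \in \fA.
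\]
By \eqref{test}, $\|\bbE(z)\| < 1$, so each $\Delta(z,w)$ is invertible.

A function $\Gamma$ of two points, whose values are bounded linear maps
from $\fA$ to $\cL(\cY)$ for some Hilbert space $\cY$, is a
\emph{completely positive kernel} \cite{BBLS} if the block matrix
$\bigl[ \Gamma(z_i,z_j)[a_i^* a_j] \bigr]_{i,j}$ is positive for all
finite lists of points $z_i$ (not necessarily distinct) and of elements
$a_i \in \fA$.

\subsection{Positive kernels and Pick matrices} \label{S:Pick}

Fix a Hilbert space $\cY$, and let $K$ be an $\cL(\cY)$-valued positive
kernel on $\Omega$. Let $f$ be an $\cL(\cH_1, \cH_2)$-valued function on a
set $\Omega' \subset \Omega$. We say that $f$ is \emph{$K$-contractive on
$\Omega'$} if
\begin{equation} \label{trace}
\tau_X(z,w) = \tr \bigl( X(w)^* (I - f(w)^* f(z)) X(z) K(z,w) \bigr)
\end{equation}
is a positive kernel on $\Omega'$ for every function $X$ from $\Omega'$ to
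the Hilbert-Schmidt class $\cC_2(\cY, \cH_1)$. Scalar coefficients can be
absorbed into $X$, so this just says that $\sum_{z,w} \tau_X(z,w) \ge 0$
for every finitely supported $X$.

This is the multiplier condition used in \cite{BGH}. Indeed, let
$\Omega' = \Omega$, and let $\cH(K)_{\cH}$ be the Hilbert space of
$\cC_2(\cH, \cY)$-valued functions whose reproducing kernel is left
multiplication by $K(z,w)$. Then
\[
\sum_{z,w} \tau_X(z,w) = \Bigl\| \sum_w K(\cdot,w) X(w)^* \Bigr\|^2
 - \Bigl\| \sum_w K(\cdot,w) X(w)^* f(w)^* \Bigr\|^2 .
\]
On taking adjoints, we see that $f$ is $K$-contractive exactly when right
multiplication by $f$ is a contraction from $\cH(K)_{\cH_2}$ to
$\cH(K)_{\cH_1}$.

We shall replace kernels by finite scalar matrices. Fix an orthonormal
basis $\cB$ of $\cY$, and write an element $i$ of $\Omega \times \cB$ as
$i = (z_i, e_i)$. For a finite set $F \subset \Omega' \times \cB$ and a
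scalar matrix $k = [k_{ij}]_{i,j \in F}$, define the \emph{Pick matrix}
\[
P(k,f) = \bigl[\, k_{ij} \bigl( I - f(z_i) f(z_j)^* \bigr) \bigr]_{i,j \in F}.
\]
We write $1_F$ for the identity matrix indexed by $F$, and $f^*$ for the
function $z \mapsto f(z)^*$. Finally, set
\[
K_F = \bigl[ \langle K(z_j,z_i) e_i, e_j \rangle \bigr]_{i,j \in F}.
\]
This is the transpose of a positive matrix, and hence is positive.

\begin{lemma} \label{L:coordinates}
The function $f$ is $K$-contractive on $\Omega'$ if and only if
$P(K_F, f^*) \ge 0$ for every finite set $F \subset \Omega' \times \cB$.
\end{lemma}

\begin{proof}
Given $F$ and vectors $x_j \in \cH_1$ for $j \in F$, let
$X(z) = \sum_{j \colon z_j = z} x_j e_j^*$. Then
\[
\sum_{z,w} \tau_X(z,w) = \sum_{i,j \in F}
\langle K(z_j,z_i) e_i, e_j \rangle \,
\bigl\langle (I - f(z_i)^* f(z_j)) x_j, x_i \bigr\rangle ,
\]
which is the quadratic form of $P(K_F, f^*)$ at $(x_j)_{j \in F}$. Any
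finitely supported $X$ is a limit, in the Hilbert-Schmidt norm, of
functions of this form with no larger support.
\end{proof}

\begin{lemma} \label{L:Pick}
Let $k$ be a Hermitian matrix indexed by $F$.
\begin{enumerate}
\item[(a)] If $\cH_2 \ne \{0\}$, $\|f(z_i)\| < 1$ for all $i \in F$, and
$P(k,f) \ge 0$, then $k \ge 0$.
\item[(b)] If $k$ is positive definite, then $P(k,f) \ge 0$ if and only if
$P(k^{-1}, f^*) \ge 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T = \diag (f(z_i))_{i \in F}$, and write $k$ also for $k \otimes I$.
Then $P(k,f) = k - TkT^*$. If the least eigenvalue of $k$ in (a) were
$-\mu < 0$, we would have $k \ge TkT^* \ge -\mu \|T\|^2 I$, which is
impossible since $\|T\| < 1$. In (b), the inequalities $k \ge TkT^*$ and
$k^{-1} \ge T^* k^{-1} T$ both say that $\| k^{-1/2} T k^{1/2} \| \le 1$.
\end{proof}

\subsection{$\Psi$-unitary colligations} \label{S:colligations}

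Let $\rho$ be a unital $*$-representation of $\fA$ on a Hilbert space
$\cX$. The Hilbert space $\fE \otimes_\rho \cX$ is the Hausdorff
completion of the algebraic tensor product for the inner product
$\langle g \otimes x, g' \otimes x' \rangle
= \langle \rho(g'^* g) x, x' \rangle$.
Define $L_z \colon \cX \to \fE \otimes_\rho \cX$ by
$L_z x = \bbE(z)^* \otimes x$; this operator is denoted
$L_{\bbE(z)^*}$ in \cite{BGH}. By the definition of the inner product,
$L_z^* L_w = \rho(\bbE(z)\bbE(w)^*)$. Hence
\begin{equation} \label{LL}
I - L_z^* L_w = \rho(\Delta(z,w)), \qquad \|L_z\| \le \|\bbE(z)\| < 1.
\end{equation}
Given Hilbert spaces $\cU$ and $\cY$, a \emph{$\Psi$-unitary colligation}
consists of such a representation $\rho$ and a unitary operator
\begin{equation} \label{colligation}
\bU = \begin{bmatrix} A & B \\ C & D \end{bmatrix} \colon
\begin{bmatrix} \cX \\ \cU \end{bmatrix} \to
\begin{bmatrix} \fE \otimes_\rho \cX \\ \cY \end{bmatrix}.
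\end{equation}
By \eqref{LL}, its \emph{transfer function}
\begin{equation} \label{transfer}
S(z) = D + C (I - L_z^* A)^{-1} L_z^* B
\end{equation}
is defined at every point of $\Omega$.

\section{The Schur-Agler class and its realization theorem} \label{S:main}

An $\cL(\cY)$-valued positive kernel $K$ on $\Omega$ is
\emph{$\Psi$-admissible}, written $K \in \cK_\Psi(\cY)$, if every
$\psi \in \Psi$ is $K$-contractive on $\Omega$. The \emph{Schur-Agler
class} $\SA_\Psi(\cU, \cY)$ consists of the functions
$S \colon \Omega \to \cL(\cU, \cY)$ which are $K$-contractive on $\Omega$
for every $K \in \cK_\Psi(\cY)$.

The following theorem contains \cite[Theorem 3.1]{BGH}. Conditions (1) and
(1$'$) are the two forms in which the first condition is stated there.
Condition (4) is added as the link between the others.

\begin{theorem} \label{T:main}
Let $\Psi$ be a collection of test functions on $\Omega$, let
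$\Omega_0 \subset \Omega$, and let $S_0 \colon \Omega_0 \to \cL(\cU, \cY)$.
The Hilbert spaces $\cU$, $\cY$, $\cU_T$, $\cY_T$ may have any dimensions.
The following are equivalent.
\begin{enumerate}
\item[(1)] $S_0$ is the restriction of a function in $\SA_\Psi(\cU, \cY)$.
\item[(1$'$)] $S_0$ is $K$-contractive on $\Omega_0$ for every
$K \in \cK_\Psi(\cY)$.
\item[(2)] There is a completely positive kernel
$\Gamma \colon \Omega_0 \times \Omega_0 \to \cL(\fA, \cL(\cY))$ such that
\[
I - S_0(z) S_0(w)^* = \Gamma(z,w) [ I - \bbE(z)\bbE(w)^* ]
\quad \text{for all } z, w \in \Omega_0.
\]
\item[(3)] $S_0$ is the restriction of the transfer function
\eqref{transfer} of a $\Psi$-unitary colligation \eqref{colligation}.
\item[(4)] For every finite set $F \subset \Omega_0 \times \cB$ and every
Hermitian matrix $k$ indexed by $F$,
\[
P(k, \psi) \ge 0 \text{ for all } \psi \in \Psi
\quad \Longrightarrow \quad P(k, S_0) \ge 0.
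\]
\end{enumerate}
\end{theorem}

We show that (1$'$) $\Leftrightarrow$ (4), then that (4) $\Rightarrow$ (3)
$\Rightarrow$ (2) $\Rightarrow$ (4), and finally that (3) $\Rightarrow$ (1)
$\Rightarrow$ (1$'$).

\begin{proof}[Proof of \textup{(1$'$)} $\Leftrightarrow$ \textup{(4)}]
Let (4$^*$) be condition (4) with $\psi^*$ and $S_0^*$ in place of $\psi$
and $S_0$. We check that (1$'$) and (4) are both equivalent to (4$^*$).

By Lemma \ref{L:coordinates}, applied with $k = K_F$, (4$^*$) implies
(1$'$). Conversely, assume (1$'$), and let $k$ be a Hermitian matrix as in
(4$^*$) with $P(k, \psi^*) \ge 0$ for all $\psi$. Then $k \ge 0$ by Lemma
\ref{L:Pick}(a), so
\[
K(z,w) = \sum_{i,j \in F \colon z_j = z, \ z_i = w} k_{ij} \, e_j e_i^*
\]
is a positive kernel on $\Omega$. We have $K_F = k$, and every other $K_G$
is a principal submatrix of $k$ bordered by zeros. Lemma
\ref{L:coordinates} shows first that $K$ is admissible and then, by
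(1$'$), that $P(k, S_0^*) \ge 0$. Thus (4$^*$) holds.

Now assume (4$^*$), and let $k$ be a Hermitian matrix as in (4) with
$P(k, \psi) \ge 0$ for all $\psi$. For $\epsilon > 0$ the matrix
$k_\epsilon = k + \epsilon 1_F$ is positive definite by Lemma
\ref{L:Pick}(a), and $P(k_\epsilon, \psi) \ge 0$ because
$P(1_F, \psi) \ge 0$. Lemma \ref{L:Pick}(b), condition (4$^*$), and Lemma
\ref{L:Pick}(b) again give in turn
\[
P(k_\epsilon^{-1}, \psi^*) \ge 0 \text{ for all } \psi, \qquad
P(k_\epsilon^{-1}, S_0^*) \ge 0, \qquad P(k_\epsilon, S_0) \ge 0.
\]
Letting $\epsilon \to 0$ yields (4). The same argument with the stars
interchanged shows that (4) implies (4$^*$).
\end{proof}

\begin{proof}[Proof of \textup{(4)} $\Rightarrow$ \textup{(3)}]
Put $J = \Omega_0 \times \cB$ and, for $i, j \in J$,
\[
s_{ij} = \bigl\langle (I - S_0(z_i) S_0(z_j)^*) e_j, e_i \bigr\rangle .
\]

\smallskip
\textbf{Step 1: Extension of a positive functional.}
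Let $\fM$ be the real vector space of selfadjoint $J \times J$ matrices
over $\fA$ with finitely many nonzero entries, with its usual order. Let
$\fN$ be the subspace of matrices $\widehat k = [k_{ij} \Delta(z_i,z_j)]$,
where $k$ is a finitely supported Hermitian scalar matrix. Since
$\Delta(z_i,z_j) \ne 0$, the matrix $\widehat k$ determines $k$, and we can
define a real-linear functional on $\fN$ by
\[
\lambda(\widehat k) = \sum_{i,j} k_{ij} s_{ij}.
\]
If $k$ is supported in $F \times F$, then the value of $\widehat k$ at
$\psi$ is $P(k, \psi)$, while $\lambda(\widehat k)$ is the quadratic form
of $P(k, S_0)$ at $(e_j)_{j \in F}$. So $\lambda$ is positive, by (4).

If $m \in \fM$ is supported in $F \times F$, then
$-t \, \widehat{1_F} \le m \le t \, \widehat{1_F}$ for large $t$, because
each $\Delta(z,z)$ is positive and invertible. As $\lambda$ is positive, it
follows that
\[
p(m) = \inf \{ \lambda(n) \colon n \in \fN, \ n \ge m \}
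\]
is finite. The function $p$ is sublinear on $\fM$ and equals $\lambda$ on
$\fN$. By the Hahn-Banach theorem \cite[Theorem 3.2]{Rudin}, $\lambda$ has
a real-linear extension $\Lambda$ to $\fM$ with $\Lambda \le p$. This
extension is positive, since $m \ge 0$ gives
$\Lambda(-m) \le p(-m) \le 0$.

Extend $\Lambda$ complex-linearly to all finitely supported matrices over
$\fA$. The formula $\Lambda(\widehat k) = \sum k_{ij} s_{ij}$ then holds
for all finitely supported complex matrices $k$. In particular, for the
matrix units $E_{ij}$,
\begin{equation} \label{moments}
\Lambda \bigl( \Delta(z_i,z_j) E_{ij} \bigr) = s_{ij}.
\end{equation}

\smallskip
\textbf{Step 2: The state space.}
For finitely supported rows $u = (u_j)_{j \in J}$ and $v = (v_j)_{j \in J}$
over $\fA$, let $u^* v = [u_i^* v_j]$ and
$\langle v, u \rangle = \Lambda(u^* v)$. This form is positive
semidefinite; let $\cX$ be the Hausdorff completion. For $a \in \fA$ we
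have $(av)^*(av) \le \|a\|^2 v^* v$ and $u^*(av) = (a^* u)^* v$. Hence
$\rho(a) v = av$ defines a unital $*$-representation of $\fA$ on $\cX$.

Let $h_j$ be the row with $I$ in position $j$ and zeros elsewhere. Then
$\langle \rho(a) h_j, h_i \rangle = \Lambda(a E_{ij})$. By \eqref{LL} and
\eqref{moments}, $\langle (I - L_{z_i}^* L_{z_j}) h_j, h_i \rangle = s_{ij}$,
that is,
\[
\langle L_{z_j} h_j, L_{z_i} h_i \rangle + \langle e_j, e_i \rangle
= \langle h_j, h_i \rangle
+ \langle S_0(z_j)^* e_j, S_0(z_i)^* e_i \rangle .
\]
Therefore the assignment
\begin{equation} \label{V}
V \colon \begin{bmatrix} L_{z_j} h_j \\ e_j \end{bmatrix} \mapsto
\begin{bmatrix} h_j \\ S_0(z_j)^* e_j \end{bmatrix} \qquad (j \in J)
\end{equation}
extends to an isometry from a closed subspace of
$(\fE \otimes_\rho \cX) \oplus \cY$ into $\cX \oplus \cU$.

\smallskip
\textbf{Step 3: The colligation.}
Fix $\psi_0 \in \Psi$, and let $\rho_0(a) = a(\psi_0)$ act on $\cY_T$. The
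map $g \otimes y \mapsto g(\psi_0) y$ identifies
$\fE \otimes_{\rho_0} \cY_T$ with $\cU_T$. Choose an infinite cardinal
$\aleph$ at least as large as the dimensions of all the Hilbert spaces
above, and add $\aleph$ copies of $\rho_0$ to $\rho$. This adds $\aleph$
copies of $\cY_T$ to $\cX$ and $\aleph$ copies of $\cU_T$ to
$\fE \otimes_\rho \cX$, and it leaves \eqref{V} unchanged. The domain and
range of $V$ now both have orthogonal complements of dimension $\aleph$.
Hence $V$ extends to the adjoint of a unitary operator $\bU$ of the form
\eqref{colligation}.

For $j = (z,e) \in J$, the two rows of \eqref{V} read
\[
A^* L_z h_j + C^* e = h_j, \qquad B^* L_z h_j + D^* e = S_0(z)^* e.
\]
The first gives $h_j = (I - A^* L_z)^{-1} C^* e$. The second then says that
$S(z)^* e = S_0(z)^* e$, where $S$ is the transfer function
\eqref{transfer}. As $e \in \cB$ is arbitrary, $S = S_0$ on $\Omega_0$.
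\end{proof}

\begin{proof}[Proof of \textup{(3)} $\Rightarrow$ \textup{(2)}]
Let $S$ be given by \eqref{transfer} and put $H(z) = C(I - L_z^* A)^{-1}$.
Then
\[
\begin{bmatrix} H(z) L_z^* & I \end{bmatrix} \bU
= \begin{bmatrix} H(z) & S(z) \end{bmatrix}.
\]
Multiply this on the right by the adjoint of the same identity at $w$.
Since $\bU \bU^* = I$, we get
\[
I - S(z) S(w)^* = H(z) (I - L_z^* L_w) H(w)^*
= H(z) \rho(\Delta(z,w)) H(w)^*.
\]
Thus (2) holds with $\Gamma(z,w)[a] = H(z) \rho(a) H(w)^*$. This kernel is
completely positive, because
$\Gamma(z_i,z_j)[a_i^* a_j] = G_i^* G_j$ with $G_j = \rho(a_j) H(z_j)^*$.
\end{proof}

\begin{proof}[Proof of \textup{(2)} $\Rightarrow$ \textup{(4)}]
Suppose that $P(k, \psi) \ge 0$ for all $\psi$. Then
$[k_{ij} \Delta(z_i,z_j)]_{i,j \in F}$ is a positive matrix over $\fA$, so
it equals $b^* b$ for some matrix $b = [b_{ri}]_{r,i \in F}$ over $\fA$. By
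(2) and complete positivity,
\[
P(k, S_0) = \bigl[ \Gamma(z_i,z_j) [ k_{ij} \Delta(z_i,z_j) ] \bigr]_{i,j}
= \sum_{r \in F} \bigl[ \Gamma(z_i,z_j) [ b_{ri}^* b_{rj} ] \bigr]_{i,j}
\ge 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(3)} $\Rightarrow$ \textup{(1)}
$\Rightarrow$ \textup{(1$'$)}]
The transfer function $S$ in (3) is defined on all of $\Omega$. Apply the
implications (3) $\Rightarrow$ (2) $\Rightarrow$ (4) $\Rightarrow$ (1$'$)
with $S$ and $\Omega$ in place of $S_0$ and $\Omega_0$. They show that
$S \in \SA_\Psi(\cU, \cY)$, which is (1). Finally, (1) implies (1$'$) by
restriction.
\end{proof}

\begin{remark} \label{R:topology}
In \cite{BGH} the set $\Psi$ has the topology of pointwise weak-$*$
convergence, and it is part of the statement of the theorem that $\bbE(z)$
is a bounded continuous function. Norm continuity is automatic for that
topology when $\cU_T$ and $\cY_T$ are finite-dimensional. In general it can
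be secured by using pointwise norm convergence instead.

Our proof does not depend on this choice. It applies without change when
$\fA$ is any $C^*$-algebra of bounded $\cL(\cY_T)$-valued functions on
$\Psi$ containing $I$, and $\fE$ is any linear space of bounded
$\cL(\cY_T, \cU_T)$-valued functions which contains the constants and the
functions $\bbE(z)^*$ and satisfies $g'^* g \in \fA$ for all
$g, g' \in \fE$.
\end{remark}

\begin{remark} \label{R:history}
Several ingredients above are borrowed. The passage from \eqref{V} to a
realization is Agler's lurking-isometry argument \cite{Agler}, and the
computation in (3) $\Rightarrow$ (2) is its standard converse. Step 2 is
the GNS construction, in the form familiar from the Kolmogorov
decomposition of completely positive kernels \cite{BBLS}. The device of
perturbing a finite kernel and then inverting it appears in the proof of
(2) $\Rightarrow$ (1) in \cite{BGH}.

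The argument with $p$ in Step 1 is the usual proof of the M.~Riesz
extension theorem. Encoding operator-valued data in one scalar functional
and then extending it positively is also the mechanism of a standard proof
of Arveson's extension theorem \cite{Arveson},
\cite[Chapters 6 and 7]{Paulsen}. Arveson's theorem has itself been used
to obtain positivity certificates for linear matrix inequalities
\cite{HKM}. Closest in spirit to the present paper, ter Horst, van der
Merwe, Vinnikov and Woerdeman \cite{tHMVW} express the solvability of a
matrix-point interpolation problem for positive real odd functions in
terms of Arveson extensions of a map on an operator system. Ball, Marx and
Vinnikov \cite{BMV} prove extension and domination theorems for
noncommutative kernels, first on finite sets and then in general by
Kurosh's theorem.

The contribution here is the observation that the Schur-Agler condition is
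the positivity of the explicit functional $\lambda$, and that \eqref{test}
is just what is needed to extend $\lambda$ over all of
$\Omega_0 \times \cB$ in one step. This removes the closed cone, the
reconstruction of a reproducing kernel from a separating functional, and
the inverse limit. Condition (4) also reduces the converse to taking a
square root in a $C^*$-algebra. This replaces the direct integral in
\cite{BGH}, and with it the hypothesis $\dim \cY_T < \infty$.
\end{remark}

\end{document}
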